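\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage[small]{titlesec}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\htau}{\widehat{\tau}}
\newcommand{\hatt}{\widehat{t}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\hit}{hit}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator{\SRW}{SRW}
\DeclareMathOperator{\eff}{eff}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
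\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Lower bounds on hitting and cover times for random walk\\ on dynamical percolation on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider random walk on dynamical percolation on an arbitrary finite graph, where edges refresh at rate $\mu\le1$ and are open with probability $p$. Hermon and Sousi predicted that in the subcritical regime the maximum hitting time exceeds that of simple random walk by a factor of order at least $1/(\mu p)$. We prove this for graphs of bounded degree and show that it fails without a bound on the degree. Our main result is that the same lower bound holds for the cover time, which was previously known for the torus. The proof uses regeneration times that are invariant under time reversal, together with an extension of the lower bound of Ding, Lee and Peres to Markov chains whose steps visit sets of vertices.
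\end{abstract}

\section{Introduction}

This paper concerns \emph{random walk on dynamical percolation}, a model due to Peres, Stauffer and Steif \cite{PSS}, on graphs that need not have any symmetry. Let $G=(V,E)$ be a finite connected simple graph with $n\ge2$ vertices, and write $E(x)$ for the set of edges incident to $x$. Fix $\mu>0$ and $p\in(0,1]$. The edges \emph{refresh} at the times of independent Poisson processes of rate $\mu$. At each refresh the edge is declared open with probability $p$ and closed otherwise. The configuration $\eta_t\in\{0,1\}^E$ at time $t$ is the \emph{environment}. The walk $X$ carries a clock of rate 1. When it rings, the walk picks a uniform edge of $E(X_t)$ and crosses it if it is open. The pair $(X_t,\eta_t)$ is a Markov process, reversible with respect to $\pi\times\pi_p$, where $\pi(x)=\deg(x)/(2|E|)$ and $\pi_p$ is Bernoulli bond percolation.

Let $\cR[s,t]$ be the set of vertices visited by $X$ during $[s,t]$. Let $\sigma_y$ be the hitting time of $y$, let $\tau_{\cov}=\max_y\sigma_y$, and set
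\begin{equation}
 t_{\hit}:=\max_{x,y,\eta_0}\E_{x,\eta_0}[\sigma_y],\qquad t_{\cov}:=\max_{x,\eta_0}\E_{x,\eta_0}[\tau_{\cov}].
\end{equation}
We write $t^{\SRW}_{\hit}$ and $t^{\SRW}_{\cov}$ for the same quantities for simple random walk on $G$.

For subcritical $p$ on the torus, the order of the hitting time was found in \cite[Theorem 1.12]{PSS}. Markering then found the order of the cover time. His result can be phrased as follows.

\begin{theorem}[{\cite[Theorem 1.3]{Markering}}]\label{th:torus}
Let $d\ge1$ and $p\in(0,p_c(\Z^d))$. On a $d$-dimensional discrete torus, and for all $\mu\le1$, the ratio $\mu t_{\cov}/t^{\SRW}_{\cov}$ lies between two positive constants that depend only on $d$ and $p$.
\end{theorem}

General graphs were first treated by Hermon and Sousi, who proved upper bounds. Below, $t_{\mix}$ is the total variation mixing time of $(X_t,\eta_t)$.

\begin{theorem}[{\cite[Theorem 1.1]{HS}}]
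There is a universal constant $C$ such that for all $G$ and all $\mu,p\in(0,1]$,
\begin{equation}
 t_{\hit}\le C\Big(\frac{t^{\SRW}_{\hit}}{\mu p}+t_{\mix}\Big).
\end{equation}
\end{theorem}

Among their open problems \cite[Section 1.1, item (3)]{HS} is the converse. They expect that
\begin{equation}\label{eq:conj}
 t_{\hit}\ge c\,\frac{t_{\hit}^{\SRW}}{\mu p}
\end{equation}
whenever $p$ is subcritical, with $c$ depending on a bound for the second moment of the cluster size. They proved a lower bound of this kind for the mixing time on transitive graphs of moderate growth. For hitting and cover times, the only lower bounds of this order that we know of are those on the torus.

We measure subcriticality by the first moment alone. Let $K_x$ be the vertex set of the open cluster of $x$, and define
\begin{equation}
 \chi(G,p):=\max_{x\in V}\E_{\pi_p}|K_x|.
\end{equation}
Our main theorem is the analogue of \eqref{eq:conj} for the cover time.

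\begin{theorem}[Cover time lower bound]\label{th:cover}
For all $\Delta\ge2$ and $\chi_0\ge1$, there exists $c=c(\Delta,\chi_0)>0$ such that the following holds. If $G$ has maximum degree at most $\Delta$, $\chi(G,p)\le\chi_0$ and $\mu\le1$, then
\begin{equation}
 t_{\cov}\ge c\,\frac{t^{\SRW}_{\cov}}{\mu p}.
\end{equation}
\end{theorem}

The bound has the right order on every large graph to which it applies (Remark \ref{rem:sharp}). For fixed $p<1/(\Delta-1)$, it applies to all graphs of maximum degree at most $\Delta$. It also applies to tori for every $p<p_c(\Z^d)$, so it contains the lower bound of Theorem \ref{th:torus}. One step of its proof gives the first part of the next theorem, which settles the problem of Hermon and Sousi.

\begin{theorem}[Hitting time lower bound]\label{th:hit}
Under the assumptions of Theorem \ref{th:cover}, inequality \eqref{eq:conj} holds with $c=c(\Delta,\chi_0)>0$. The dependence on $\Delta$ cannot be removed: on the complete graph with $p=1/(2n)$ and $\mu=1/n$, the cluster size has bounded second moment, but
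\begin{equation}\label{eq:complete}
 t_{\hit}\le C\,\frac{\log n}{n}\cdot\frac{t_{\hit}^{\SRW}}{\mu p}.
\end{equation}
\end{theorem}

Through Theorem \ref{th:cover}, any lower bound for simple random walk passes to the dynamical model. For instance, those of Feige \cite{Feige} and of Jonasson and Schramm \cite{JS} give the following.

\begin{corollary}
Under the assumptions of Theorem \ref{th:cover}, we have $t_{\cov}\ge c\,n\log n/(\mu p)$. If $G$ is planar, then $t_{\cov}\ge c\,n(\log n)^2/(\mu p)$. Here $c=c(\Delta,\chi_0)>0$.
\end{corollary}

The method also covers critical and supercritical $p$, though there we do not obtain constants that are uniform in $\mu$.

\begin{theorem}[Fixed refresh rate]\label{th:fixed}
For all $\Delta\ge2$, $p\in(0,1)$ and $\mu>0$, there exists $c=c(\Delta,p,\mu)>0$ such that $t_{\hit}\ge c\,t^{\SRW}_{\hit}$ and $t_{\cov}\ge c\,t^{\SRW}_{\cov}$ for every $G$ of maximum degree at most $\Delta$.
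\end{theorem}

\subsection{Overview of the proof and outline}

We follow the plan of \cite{Markering}: observe the walk at the regeneration times of \cite{PSS}, bound the cover time of the resulting Markov chain, and control the vertices visited in between. On the torus, this is carried out with Matthews' method \cite{Matthews} for $d\ge3$ and with a Brownian approximation for $d=2$. On a general graph there is no scaling limit to use, and Matthews' bound need not have the right order. The available tool is the theorem of Ding, Lee and Peres. Recall that the Gaussian free field of a network is the centred Gaussian process $\phi$, pinned to 0 at one vertex, for which $\E(\phi_x-\phi_y)^2$ is the effective resistance between $x$ and $y$.

\begin{theorem}[{\cite[Theorem 1.9 and Theorem (MM)]{DLP}}]\label{th:DLP}
For random walk on a finite connected network with conductances $(c_{xy})$ and free field $\phi$, the maximum expected cover time lies within universal constant factors of $(\sum_{x,y}c_{xy})(\E\max_x\phi_x)^2$.
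\end{theorem}

There are two obstacles to using it. The first is that it requires reversibility. On the torus the chain at regeneration times is reversible because of the symmetries of the graph, and on general graphs such chains are not expected to be reversible \cite[Section 2]{HS}. In Section \ref{sec:regen} we keep only those regeneration times that are also regeneration times of the time-reversed process. This gives a reversible chain on every graph. Imposing a condition on the future as well as the past is familiar from random walk in random environment \cite{SZ}.

The second obstacle is that a vertex missed by this chain may still be visited by $X$ between two regeneration times. We cannot ask the chain to miss a large ball instead, because on some graphs, such as the three-dimensional torus, all large balls are hit much earlier than all vertices. In Section \ref{sec:marked} we therefore study chains in which each step \emph{marks} a set of vertices. Call a vertex $v$ crowded if, at some scale of the resistance metric, there are $m$ well separated vertices around it, with $m$ large. A variant of Matthews' method shows that, except with probability polynomially small in $m$, the chain itself visits $v$ before all these vertices are marked. So the marks do not help to cover a sparse set $W$ of crowded vertices. A chaining argument shows that $W$ can be chosen to carry the maximum of the free field, up to an error that Matthews' method also controls. We then apply Theorem \ref{th:DLP} to $W$.

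Section \ref{sec:proofs} combines these results in the subcritical regime. Section \ref{sec:last} deals with fixed refresh rates and with the complete graph.

\section{Regeneration times}\label{sec:regen}

In this section we work under the assumptions of Theorem \ref{th:cover}, with $n\ge2\chi_0$. Constants depend only on $\Delta$ and $\chi_0$ unless indicated, and may change from line to line. Let $k=\lceil2\chi_0\rceil$. A given subtree of $G$ with $k$ vertices is open with probability $p^{k-1}$, so $kp^{k-1}\le\chi_0$. Hence $1-p\ge c$.

Put $\beta:=1/(4\Delta\chi_0)$. \emph{We measure time in units of $\beta/\mu$.} Edges then refresh at rate $\beta$, and the clock of the walk rings at rate $\beta/\mu\ge\beta$.

\subsection{One-sided regeneration times}

We first extend the regeneration estimates of \cite[Section 6]{PSS} to general graphs. Let $\omega_j$ be the set of edges that are open at some time in $[j,j+1]$. Call the environment \emph{tame} if at time 0 the edges are independent and each is closed with probability at least $(1-p)(1-\beta)$. This property then holds at all later times. A \emph{trajectory} is a path in continuous time that crosses edges only while they are open.

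\begin{lemma}\label{lem:perc}
In a tame environment, for all $x\in V$, integers $j\ge0$ and $r\ge0$:
\begin{enumerate}
\item[(a)] the cluster of $x$ in $\omega_j$ has more than $r$ vertices with probability at most $Ce^{-cr}$;
\item[(b)] the probability that some trajectory from $x$ visits more than $r$ vertices during $[0,j]$ is at most $C_je^{-c_jr}$, where $C_j,c_j>0$ may depend on $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge is outside $\omega_j$ with probability at least $(1-p)(1-\beta)e^{-p\beta}\ge(1-p)(1-2\beta)$. So $\omega_j$ is dominated by the union of a $p$-percolation and an independent $2\beta$-percolation. A self-avoiding path in this union consists of some number $i$ of edges of the second configuration and $i+1$ edge-disjoint paths of the first. By the BK inequality \cite{BK}, the mean size of any cluster is at most $\sum_{i\ge0}\chi_0^{i+1}(2\beta\Delta)^i=2\chi_0$. The tree graph inequality \cite{AN}, whose proof applies on any graph, then bounds the $k$th moment of the cluster size by $(2k-3)!!\,(2\chi_0)^{2k-1}$. This proves (a).

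We prove (b) by induction on $j$. If no trajectory visits more than $r$ vertices by time $j$, then at time $j$ all of them lie in the ball of radius $r$ around $x$, which has at most $\Delta^{r+1}$ vertices. By (a), if $K$ is a large constant, then except with probability $Ce^{-r}$ every $\omega_j$-cluster that meets this ball has at most $Kr$ vertices. In that case no trajectory visits more than $(K+1)r$ vertices by time $j+1$.
\end{proof}

Say that the edges of $E(X_t)$ are \emph{seen} at time $t$. A \emph{state} is a triple $\mathsf s=(x,A,\xi)$ with $E(x)\subset A\subset E$ and $\xi\in\{0,1\}^A$. Under $\P_{\mathsf s}$, the walk starts at $x$, and $\eta_0$ equals $\xi$ on $A$ and is i.i.d.\ Bernoulli$(p)$ elsewhere. The edges of $A$ count as having been seen just before time 0. Define
\begin{equation}
\begin{split}
 A_t&:=\{e: e\text{ is seen at some time }s\le t\text{ and does not refresh in }(s,t]\},\\
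 B_t&:=\{e: e\text{ is seen at some time }s\ge t\text{ and does not refresh in }(t,s]\}.
\end{split}
\end{equation}
Both sets contain $E(X_t)$, and $A_0=A$. Let $\cG_t$ be generated by $(X_s,\eta_s|_{A_s})_{s\le t}$ and by all refresh times up to $t$. The current value of an edge outside $A_t$ has not been revealed and has not influenced the walk. Therefore, given $\cG_t$, the process after time $t$ has the law associated with the state $(X_t,A_t,\eta_t|_{A_t})$.

An integer $j$ is a \emph{regeneration time} if $A_j=E(X_j)$ and all these edges are closed at time $j$. It is a \emph{cut time} if in addition $B_j=E(X_j)$. We write $\P_x$ for $\P_{\mathsf s}$ when $\mathsf s=(x,E(x),0)$, and set
\begin{equation}
 h(x):=\P_x(B_0=E(x)).
\end{equation}

The next lemma is a version of \cite[Proposition 6.11]{PSS}. We write $\|\cdot\|_{10}$ for the $L^{10}(\P_{\mathsf s})$ norm.

\begin{lemma}\label{lem:drift}
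There exist an integer $L\ge1$ and a constant $C$ such that, for all states and all integers $j\ge0$,
\begin{equation}
 \big\||A_L|\big\|_{10}\le\tfrac12|A|+C,\qquad \big\||A_j|\big\|_{10}+\big\||\cR[j,j+1]|\big\|_{10}\le C|A|.
\end{equation}
\end{lemma}

\begin{proof}
The set $\cR[j,j+1]$ lies in the union of the $(\omega_j\setminus A_j)$-clusters of the endpoints of the edges in $A_j$. Also $|A_{j+1}|\le|A_j|+\Delta|\cR[j,j+1]|$. Conditioning on $\cG_j$ and using Lemma \ref{lem:perc}(a), we get
\begin{equation}\label{eq:onestep}
 \big\||A_{j+1}|\big\|_{10}+\big\||\cR[j,j+1]|\big\|_{10}\le C\big\||A_j|\big\|_{10}.
\end{equation}

Fix an integer $s$ with $e^{-\beta s}\le\beta$, let $L>s$, and let $U$ be the set of endpoints of the edges in $A$. After its last visit to $U$ in $[0,s]$, the walk uses no edge of $A$ until time $s$. Lemma \ref{lem:perc}(b) and a union bound over $U$ therefore give $\P_{\mathsf s}(\dist(X_s,U)>r)\le C|A|e^{-cr}$. The environment is tame from time $s$ onwards. We apply Lemma \ref{lem:perc}(b) again, now to each of the at most $2|A|\Delta^{r+1}$ vertices within distance $r$ of $U$. For $K_L$ large enough, this gives
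\[
 \P_{\mathsf s}(|\cR[s,L]|>K_Lr)\le C_L|A|e^{-cr}.
\]
Hence $\||\cR[s,L]|\|_{10}\le C_L(1+\log|A|)$.

An edge of $A_L$ is either seen during $[s,L]$, or lies in $A_s$ and does not refresh in $(s,L]$. By \eqref{eq:onestep},
\[
 \big\||A_L|\big\|_{10}\le e^{-\beta(L-s)/10}C^s|A|+\Delta C_L(1+\log|A|).
\]
Choosing $L$ so that the first term is at most $|A|/4$ proves the first claim. Iterating it bounds $\||A_{iL}|\|_{10}$ by $|A|+2C$ for all $i$, and the second claim follows from \eqref{eq:onestep}.
\end{proof}

\begin{lemma}\label{lem:tails}
For all states, all $x\in V$ and all $t\ge0$:
\begin{enumerate}
\item[(a)] $\P_{\mathsf s}(\text{no regeneration time in }[1,t])\le C|A|e^{-ct}$;
\item[(b)] the expected number of edges of $B_0$ that are first seen at or after time $t$ is at most $C|A|e^{-\beta t}$;
\item[(c)] $h(x)\ge c$;
\item[(d)] $\P_{\mathsf s}(\text{no cut time in }[1,t])\le C|A|e^{-c\sqrt t}$.
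\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Z_i=|A_{iL}|$. By Lemma \ref{lem:drift}, $\E[Z_{i+1}\mid\cG_{iL}]\le Z_i/2+C_1$. Suppose $|A|\le4C_1$, and let $U$ be the set of endpoints of the edges in $A$. With probability at least some $c_1>0$, every edge meeting $U$ behaves as follows: it is initially closed unless it is in $A$, it refreshes in both halves of $[0,1]$, and all its refreshes in $[0,1]$ are to closed. The walk then stays in $U$ and does not move during $[\frac12,1]$, so 1 is a regeneration time. Now let
\[
 Z_i':=(Z_i+2C_1/c_1)\mathbf 1\{\text{no regeneration time in }[1,iL]\}.
\]
Considering the cases $Z_i\le4C_1$ and $Z_i>4C_1$ separately, we find $\E[Z'_{i+1}\mid\cG_{iL}]\le(1-c)Z_i'$. This implies (a).

(b) Let $\zeta_e$ be the first time $s\ge0$ at which $e$ is seen. It is independent of the refresh times of $e$, so the expectation in question equals
\[
 \E_{\mathsf s}\sum_ee^{-\beta\zeta_e}\mathbf 1\{\zeta_e\ge t\}\le\sum_{j\ge\lfloor t\rfloor}e^{-\beta j}\Delta\,\E_{\mathsf s}|\cR[j,j+1]|.
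\]
Now apply Lemma \ref{lem:drift}.

(c) Under $\P_x$, condition on no edge of $E(x)$ refreshing during $[0,t_0]$, which has probability at least $e^{-\beta\Delta t_0}$. This delays the walk by $t_0$. By the computation in (b), the conditional mean of $|B_0\setminus E(x)|$ is at most $Ce^{-\beta t_0}$, which is less than $\frac12$ for a large constant $t_0$.

(d) Let $\ell=\lfloor\sqrt{t/2}\rfloor$. For $0\le i<\ell$, let $j_i$ be the first regeneration time in $(2i\ell,(2i+1)\ell]$. By (a) and Lemma \ref{lem:drift}, all the $j_i$ exist except with probability $C\ell|A|e^{-c\ell}$. Say that attempt $i$ \emph{fails} if $j_i$ exists and some edge of $B_{j_i}\setminus E(X_{j_i})$ is seen during $[j_i,j_i+\ell]$. This event is in $\cG_{(2i+2)\ell}$, and by (c) its probability given $\cG_{2i\ell}$ is at most $1-c$. So all attempts fail with probability at most $(1-c)^\ell$. Finally, by (b), the probability that $j_i$ exists, the attempt does not fail, and yet $j_i$ is not a cut time is at most $Ce^{-\beta\ell}$. Adding these bounds completes the proof.
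\end{proof}

\subsection{The chain at cut times}

Let $\P_x^*:=\P_x(\,\cdot\mid B_0=E(x))$, and let $0=\kappa_0<\kappa_1<\cdots$ be the cut times under this measure. These are not stopping times, but they still split the walk in a Markovian way.

To see this, let $j<k$ and suppose that $B_k=E(X_k)$. An edge that does not refresh between time $j$ and a time $s>k$ at which it is seen belongs to $B_k$, so it is also seen at time $k$. Hence $B_j$ does not change if we restrict its definition to times $s\in[j,k]$. It follows that
\[
 \{B_0=E(x),\ \kappa_i=k\}=D\cap\{B_k=E(X_k)\}
\]
for an event $D\in\cG_k$ on which $k$ is a regeneration time. Thus under $\P_x^*$, given $\kappa_i=k$ and $\cG_k$, the process after time $k$ has law $\P^*_{X_k}$. In particular, the \emph{pieces} $(X_{\kappa_i},X_{\kappa_{i+1}},\cR[\kappa_i,\kappa_{i+1}])$ form a Markov chain, in which the law of each piece depends on the past only through its starting point.

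Now let $\P$ be the law of the stationary process, including its refresh times, indexed by $t\in\mathbb R$. We define $A_t$ and $\cG_t$ using the entire past. Almost surely $A_t$ depends on a finite stretch of the past, so the description of the conditional law given $\cG_t$ remains valid. The law $\P$ is invariant under shifts and reflections of time. A reflection exchanges the roles of $A$ and $B$, so it preserves the notion of a cut time. It also shows that
\begin{equation}\label{eq:density}
 \P(0\text{ is a regeneration time},\,X_0=x)=\pi(x)(1-p)^{\deg x}h(x).
\end{equation}
For $x,y\in V$ and $R\subset V$ with $|R|\ge2$, define
\begin{equation}\label{eq:weights}
\begin{split}
 w(x,y,R)&:=\frac{2|E|}{p}\,\P(0\text{ is a cut time},\ X_0=x,\ X_{\kappa_1}=y,\ \cR[0,\kappa_1]=R),\\
 \overline w(x)&:=\frac{2|E|}{p}\,\P(0\text{ is a cut time},\ X_0=x)=\frac{\deg x}{p}(1-p)^{\deg x}h(x)^2,
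\end{split}
\end{equation}
where $\kappa_1$ is the first positive cut time. A piece started at $x$ equals $(x,y,R)$ with probability $w(x,y,R)/\overline w(x)$. With the remaining probability it is the \emph{trivial} piece $(x,x,\{x\})$. Note that $c/p\le\overline w(x)\le\Delta/p$.

\begin{proposition}\label{prop:weights}
There exists $M=M(\Delta,\chi_0)\ge1$ such that
\begin{enumerate}
\item[(W1)] $w(x,y,R)=w(y,x,R)$ for all $x,y,R$;
\item[(W2)] $w(x,y,\{x,y\})\ge1/M$ whenever $x$ and $y$ are adjacent;
\item[(W3)] $\sum_{y,z}\sum_{R\ni x}w(y,z,R)\,|R|^4\le M$ for all $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (W1), decompose according to $\kappa_1=k$ and apply the reflection $t\mapsto k-t$.

For (W2), let $e=\{x,y\}$ and consider the following event under $\P_x$.
\begin{enumerate}
\item Each edge of $E(y)\setminus\{e\}$ refreshes in $(0,\frac14)$, each edge of $E(x)\setminus\{e\}$ refreshes in $(\frac34,1)$, and all refreshes of these edges in $[0,1]$ are to closed.
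\item The edge $e$ refreshes exactly twice in $[0,1]$, to open in $(\frac14,\frac38)$ and to closed in $(\frac58,\frac34)$.
\item The walk is at $y$ when $e$ closes.
\end{enumerate}
While $e$ is open, the walk is a two-state chain whose rates are at least $\beta/\Delta$ and within a factor $\Delta$ of each other. So the event has probability at least $cp$. On this event, 1 is a regeneration time and $\cR[0,1]=\{x,y\}$. If moreover $B_1=E(y)$, which has conditional probability $h(y)$, then $B_0=E(x)$. Now (W2) follows from \eqref{eq:density} and Lemma \ref{lem:tails}(c).

We turn to (W3). Tail bounds from the starting point of a piece are not enough here, since $G$ may have exponential growth. We use stationarity to look at the piece from $x$ instead. Let $H$ be the event that $X$ jumps to or from $x$ during $[0,1]$. Let $\kappa^-$ be the last cut time that is at most 0, and $\kappa^+$ the first that is at least 1. A non-trivial piece whose range contains $x$ includes an interval $[j,j+1]$ with such a jump. Shifting time by $j$ and summing over $j$, we bound the sum in (W3) by $\frac{2|E|}p\E[|\cR[\kappa^-,\kappa^+]|^4;H]$. The reflection $t\mapsto1-t$ preserves $H$, so it suffices to prove
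\begin{equation}\label{eq:goalW3}
 \E\big[|\cR[0,\kappa^+]|^4;H\big]\le Cp/|E|.
\end{equation}

Let $N=|\cR[0,1]|$ and let $K$ be the cluster of $x$ in $\omega_0$. On $H$ we have $\cR[0,1]\subset K$ and $|K|\ge2$. Since $X_0$ has law $\pi$ and is independent of $\omega_0$,
\begin{equation}\label{eq:N}
 \E[N^{10};H]\le\frac{\Delta}{2|E|}\,\E\big[|K|^{11};|K|\ge2\big]\le\frac{Cp}{|E|}.
\end{equation}
For the last step, each edge of $E(x)$ is in $\omega_0$ with probability at most $2p$. Given that it is, we apply Lemma \ref{lem:perc}(a) to the clusters of its two endpoints among the other edges.

Condition only on what the walk has seen during $[0,1]$ and on the refresh times in that interval. The process then continues from a state with at most $\Delta N$ edges. Lemma \ref{lem:drift}, Lemma \ref{lem:tails}(b) and \eqref{eq:N} give, for integers $t\ge1$,
\[
 \E\big[|\cR[0,t+1]|^{10};H\big]\le Ct^{10}p/|E|,\qquad \E[|B_1|;H]\le Cp/|E|.
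\]
By reflection, $\E[|A_0|;H]=\E[|B_1|;H]$. As $|A_1|\le|A_0|+\Delta N$, we obtain $\E[|A_1|;H]\le Cp/|E|$. Next we condition on $\cG_1$ and apply Lemma \ref{lem:tails}(d), which gives $\P(\kappa^+>t+1,H)\le Ce^{-c\sqrt t}p/|E|$. Taking $t=\lceil\sqrt r\rceil$,
\[
 \P(|\cR[0,\kappa^+]|>r,\,H)\le\frac{Cp}{|E|}\big(e^{-cr^{1/4}}+r^{-5}\big).
\]
This implies \eqref{eq:goalW3}.
\end{proof}

\section{Cover time lower bound for marked chains}\label{sec:marked}

This section uses only (W1)--(W3). A \emph{step} is a triple $b=(b^-,b^+,R_b)$, where $R_b$ is a connected set of at least two vertices of $G$ that contains $b^-$ and $b^+$. Let $w\ge0$ be any weights on steps that satisfy (W1)--(W3). Constants now depend only on $\Delta$ and $M$. Put $w(x)=\sum_{b:b^-=x}w(b)\in[1/M,M]$ and $w(U)=\sum_{x\in U}w(x)$.

When the \emph{marked chain} $Y$ is at $x$, it picks a step $b$ with $b^-=x$ with probability $w(b)/w(x)$, marks the vertices of $R_b$, and moves to $b^+$. The starting vertex is marked at time 0. We write $\bP_u$ and $\bE_u$ for the chain started at $u$. Let $T_x$ be the hitting time of $x$ by $Y$, and let $\hT_x\le T_x$ be the time at which $x$ is first marked. Set
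\[
 \htau:=\max_x\hT_x,\qquad \hatt_{\hit}:=\max_{u,x}\bE_u[\hT_x],\qquad \hatt_{\cov}:=\max_u\bE_u[\htau].
\]

\begin{proposition}\label{prop:marked}
We have $\hatt_{\hit}\ge c\,t^{\SRW}_{\hit}$ and $\hatt_{\cov}\ge c\,t^{\SRW}_{\cov}$.
\end{proposition}

By (W1), $Y$ is the random walk on a network, with Dirichlet form
\[
 \cD(f,g)=\frac12\sum_bw(b)(f(b^+)-f(b^-))(g(b^+)-g(b^-)).
\]
Write $\|f\|^2=\cD(f,f)$, and let $r(x,y)=\sup_f(f(x)-f(y))^2/\|f\|^2$ be the effective resistance. We use (W2) in one direction. In the other, we use (W3) and the Cauchy--Schwarz inequality along a path in $R_b$. This shows that $\|f\|^2$ is within a factor $M$ of $\sum_{\{x,y\}\in E}(f(x)-f(y))^2$. So if $R_{\eff}$ is the effective resistance in $G$, then
\begin{equation}\label{eq:res}
 R_{\eff}(x,y)/M\le r(x,y)\le MR_{\eff}(x,y)\le M\dist(x,y).
\end{equation}

We need the following standard facts \cite{AF,LP}. The commute time between $x$ and $y$ is $w(V)r(x,y)$. The Green function $\Gamma_x(u,z):=w(z)^{-1}\bE_u|\{k<T_x:Y_k=z\}|$ is symmetric, and $\Gamma_x(u,z)\le\Gamma_x(z,z)=r(z,x)$. If $\tau\ge1$ is an integrable, possibly randomised, stopping time with $Y_\tau=v$, then
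\begin{equation}\label{eq:cycle}
 \frac{\bE_v[\tau]}{w(V)}=\frac{\bE_v|\{k<\tau:Y_k=v\}|}{w(v)}.
\end{equation}

\subsection{Hitting times}

For a chain not started at $x$, let $b_x$ be the step that first marks $x$. The next lemma says that this step is short, wherever the chain starts. Thus marking a vertex is not much faster than hitting it.

\begin{lemma}\label{lem:hit}
For all $u\ne x$ we have $\bE_u|R_{b_x}|^3\le M^2$. Moreover, each of $n$, $\max_{u,x}\bE_u[T_x]$, $n\max_{x,y}r(x,y)$ and $t^{\SRW}_{\hit}$ is at most $C\hatt_{\hit}$.
\end{lemma}

\begin{proof}
A step $b$ with $x\in R_b$ is taken on average $w(b)\Gamma_x(u,b^-)\le Mw(b)|R_b|$ times up to time $T_x$. The first claim therefore follows from (W3).

For the stationary chain, (W3) shows that $\hT_x\le k$ has probability at most $(k+1)M^2/n$. Since also $\hatt_{\hit}\ge1$, we get $\hatt_{\hit}\ge cn$. By the commute time identity and \eqref{eq:res},
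\[
 \bE_u[T_x]\le\bE_u[\hT_x]+w(V)M\,\bE_u|R_{b_x}|\le\hatt_{\hit}+Cn\le C\hatt_{\hit}.
\]
The last two bounds follow from the commute time identities for $Y$ and for simple random walk, together with \eqref{eq:res}.
\end{proof}

\subsection{Matthews' method}

For $v\in V$ and $a>0$, a \emph{$(v,a)$-packing} is a set $S\subset V$ such that $r(v,x)\le a$ for all $x\in S$, and $r(x,y)\ge a/4$ for all distinct $x,y\in S$. Let $N_k:=|\{j<k:Y_j=v\}|$.

Matthews' method needs a bound that holds for all pairs of targets. As in \cite{KKLV}, we obtain one after discarding some of the targets.

\begin{lemma}\label{lem:pair}
There exists $c_0\in(0,1)$ such that every $(v,a)$-packing $S$ has a subset $S'$ with $|S'|\ge c_0(|S|-1)$ and the following property. For all distinct $x,y\in S'$ and all $u\in V$,
\begin{equation}
 \bP_u\big(N_{\hT_x\vee\hT_y}\ge c_0a\big)\ge c_0.
\end{equation}
\end{lemma}

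In the proof, we represent the probability of marking $y$ before hitting $v$ as the potential of a measure concentrated near $y$. The potentials of two targets are far apart in the norm $\|\cdot\|$. If they also have similar size, this forces the chain, once it is near one target, to have a good chance of reaching $v$ without marking the other.

\begin{proof}
Remove $v$ from $S$. For $y\in S$, define
\[
 g_y(u):=\bP_u(\hT_y\le T_v),\qquad \lambda_y(u):=\sum_{b:\,b^-=u,\ y\in R_b}w(b)(1-g_y(b^+)).
\]
Then $g_y(v)=0$, and conditioning on the first step gives
\begin{equation}\label{eq:laplace}
 \sum_{b:b^-=u}w(b)(g_y(u)-g_y(b^+))=\lambda_y(u)\qquad\text{for }u\ne v.
\end{equation}
The left side sums to zero over all $u\in V$. So, writing $T_v^+$ for the return time to $v$, the total mass of $\lambda_y$ is
\begin{equation}\label{eq:mass}
 \frac1{\rho_y}:=\lambda_y(V)=w(v)\bP_v(\hT_y\le T_v^+)\ge w(v)\bP_v(T_y<T_v^+)=\frac1{r(v,y)}.
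\end{equation}
In particular $\rho_y\le a$. Let $\nu_y=\rho_y\lambda_y$, which is a probability measure, and let $k_y=\rho_yg_y$. By \eqref{eq:laplace},
\begin{equation}\label{eq:reproduce}
 \cD(k_y,f)=\nu_y(f)\qquad\text{whenever }f(v)=0.
\end{equation}
For every $z$,
\[
 1-g_y(z)\le\bP_z(T_v<T_y)=\frac{\Gamma_y(z,v)}{\Gamma_y(v,v)}\le\frac{r(z,y)}{r(v,y)}\le\frac{M\dist(z,y)}{\rho_y}.
\]
Together with (W3), this shows that $\nu_y$ is concentrated near $y$:
\begin{equation}\label{eq:local}
 \sum_u\nu_y(u)\dist(u,y)\le M\sum_{b:y\in R_b}w(b)|R_b|^2\le M^2.
\end{equation}

Let $x,y\in S$ with $\dist(x,y)>8M^2$. By \eqref{eq:reproduce}, every $f$ satisfies $|\nu_x(f)-\nu_y(f)|\le\|k_x-k_y\|\,\|f\|$. We use this in two ways. First, \eqref{eq:res} and \eqref{eq:local} give $|\nu_x(f)-f(x)|\le M^{3/2}\|f\|$, and likewise for $y$. Hence $\|k_x-k_y\|\ge\sqrt{r(x,y)}-2M^{3/2}$. Second, let $f$ be the indicator of the ball of radius $4M^2$ around $x$ in $G$. Then $\nu_x(f)\ge\frac34$, $\nu_y(f)\le\frac14$ and $\|f\|\le C$, so $\|k_x-k_y\|\ge c$. Combining the two bounds and using $r(x,y)\ge a/4$, we find a constant $c_1\in(0,1]$ with
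\begin{equation}\label{eq:sep}
 \|k_x-k_y\|^2\ge c_1a.
\end{equation}

Let $D=\lceil8M^2/c_1\rceil$. By the pigeonhole principle and the degree bound, a fixed positive fraction of $S$ forms a set $S'$ in which all distinct $x,y$ satisfy
\[
 |\rho_x-\rho_y|\le c_1a/2\qquad\text{and}\qquad\dist(x,y)>D.
\]
Fix such $x,y$. By \eqref{eq:reproduce}, $\|k_x\|^2\le\rho_x$, $\|k_y\|^2\le\rho_y$ and $\cD(k_x,k_y)=\rho_y\nu_x(g_y)$. So \eqref{eq:sep} yields
\[
 c_1a\le\rho_x+\rho_y-2\rho_y\nu_x(g_y)\le c_1a/2+2\rho_y\nu_x(1-g_y).
\]
It follows that
\begin{equation}\label{eq:two}
 \rho_y\ge c_1a/4\qquad\text{and}\qquad\nu_x(1-g_y)\ge c_1/4.
\end{equation}
By \eqref{eq:local}, some $z$ within distance $D$ of $x$ has $1-g_y(z)\ge c_1/8$. From any $z'$ within distance $D$ of $x$, the chain can reach $z$ by at most $2D$ of the steps in (W2), without leaving this ball and hence without marking $y$. Therefore
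\begin{equation}\label{eq:escape}
 \bP_{z'}(T_v<\hT_y)\ge M^{-4D}c_1/8\qquad\text{if }\dist(z',x)\le D.
\end{equation}
The same holds with $x$ and $y$ exchanged.

Now start the chain at $u$ and stop it at time $\hT_x\wedge\hT_y$. By Lemma \ref{lem:hit}, with probability at least $1-2M^2/D^3\ge\frac12$, only one of $x,y$ is marked at this time and the chain is within distance $D$ of it. Say it is $x$. By \eqref{eq:escape}, the chain then reaches $v$ before marking $y$ with probability at least $c$. From $v$, the number of visits to $v$ before time $\hT_y$ is geometric on $\{1,2,\ldots\}$. By \eqref{eq:mass} and \eqref{eq:two}, its success probability is $1/(w(v)\rho_y)\le4M/(c_1a)$. So it is at least $c_1a/(8M)$ with probability at least $\frac12$. This completes the proof.
\end{proof}

We next gain a factor $\log|S|$. We need a bound with polynomially small failure probability, so we replace Matthews' random ordering by a sequence of phases.

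\begin{lemma}\label{lem:matthews}
There exist $\varepsilon\in(0,1)$ and $C_0$ such that for every $(v,a)$-packing of size $m\ge2$ and all $u\in V$,
\begin{equation}\label{eq:poly}
 \bP_u(N_{\htau}\le\varepsilon a\log m)\le C_0m^{-\varepsilon}.
\end{equation}
Moreover, $a\log m\le C\hatt_{\cov}/n$.
\end{lemma}

\begin{proof}
For \eqref{eq:poly} we may assume that $m$ is large. Take $S'$ from Lemma \ref{lem:pair}, and let $m'=|S'|$ and $\delta=c_0/8$. Phase 0 begins at time 0. Let $S_j$ be the set of vertices of $S'$ that are unmarked at the beginning of phase $j$. The phase ends, and the next one begins, when at most $\delta|S_j|$ of them remain unmarked. We stop once $|S_j|<2$. All phases end by time $\htau$.

Call a phase \emph{successful} if the chain visits $v$ at least $c_0a$ times during it, not counting its final time. Condition on the past at the beginning of phase $j$, and consider the $\lceil c_0a\rceil$th visit to $v$ from then on. By Lemma \ref{lem:pair}, every vertex of $S_j$, with at most one exception, is still unmarked at that visit with probability at least $c_0/2$. The unmarked fraction of $S_j$ thus has mean at least $c_0/4$, so it exceeds $\delta$ with probability at least $\delta$. Hence each phase is successful with conditional probability at least $\delta$.

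By Lemma \ref{lem:hit}, except with probability $M^2/\sqrt{m'}$, we have $|R_{b_x}|\le\sqrt{m'}$ for all $x\in S'\setminus\{u\}$. On this event $|S_{j+1}|\ge\delta|S_j|-\sqrt{m'}$, so there are at least $J=\lfloor c\log m\rfloor$ phases. Count phases that never begin as successful. The number of successes among the first $J$ phases then dominates a binomial variable with parameters $J$ and $\delta$. It is therefore at least $\delta J/2$, except with probability $e^{-\delta J/8}$. This proves \eqref{eq:poly}.

For the last claim, suppose first that $C_0m^{-\varepsilon}\le\frac12$. Let $\tau$ be the first visit to $v$ at or after time $\htau$. By Lemma \ref{lem:hit}, \eqref{eq:cycle} and \eqref{eq:poly},
\[
 C\hatt_{\cov}\ge\bE_v[\tau]\ge\frac{w(V)}{w(v)}\bE_v[N_{\htau}]\ge cna\log m.
\]
Otherwise $m$ is bounded, and the claim follows from $a\le4\max_{x,y}r(x,y)$ and Lemma \ref{lem:hit}.
\end{proof}

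\subsection{Chaining}

Let $m(v)$ be the largest size of a $(v,a)$-packing, over all $a>0$. Let $\Sigma^2$ be the supremum of $a\log|S|$ over all $v$, all $a$ and all non-empty $(v,a)$-packings $S$. Lemma \ref{lem:matthews} says that
\begin{equation}\label{eq:Sigma}
 n\Sigma^2\le C\hatt_{\cov}.
\end{equation}
Fix $o\in V$, and let $\phi$ be the free field of the network of $Y$, with $\phi_o=0$.

\begin{lemma}\label{lem:chaining}
With $\varepsilon$ and $C_0$ as in Lemma \ref{lem:matthews}, there exists $W\subset\{v:m(v)\ge2\}$ such that
\begin{equation}
 \sum_{v\in W}C_0m(v)^{-\varepsilon}\le\frac14\qquad\text{and}\qquad\E\max_{x\in V}\phi_x\le\E\max_{x\in W\cup\{o\}}\phi_x+C\Sigma.
\end{equation}
\end{lemma}

To prove this, we sort the vertices by the size of $m(v)$ and take for $W$ a net in each class. Within a class, covering numbers grow by a bounded factor from one scale to the next. So Dudley's chaining \cite{Dudley} below the scale of the net is dominated by its first term.

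\begin{proof}
In this proof distances refer to the metric $\sqrt r$. For non-empty $U\subset V$, let $\cN(U,\varrho)$ be the least size of a \emph{$\varrho$-net} of $U$, meaning a subset of $U$ that comes within distance $\varrho$ of every point of $U$. Consider the points of $U$ within distance $2\varrho$ of some $v\in U$. A maximal $\varrho$-separated subset of them is both a $\varrho$-net for them and a $(v,4\varrho^2)$-packing. Hence
\begin{equation}\label{eq:doubling}
 \log\cN(U,\varrho)\le\log\cN(U,2\varrho)+\min\Big\{\frac{\Sigma^2}{4\varrho^2},\ \max_{v\in U}\log m(v)\Big\}.
\end{equation}
Iterating gives $\log\cN(U,\varrho)\le\Sigma^2/(3\varrho^2)$. Taking $\varrho=\Sigma$ shows that $V$ has diameter at most $2\Sigma$.

Let $k_0\ge1$ be a large constant. Define $V_{k_0}=\{v:\log m(v)<2^{k_0+1}\}$, and for $k>k_0$ let $V_k=\{v:2^k\le\log m(v)<2^{k+1}\}$. We ignore empty classes. Put $\varrho_k=\Sigma/\sqrt{\varepsilon2^k}$, and let $W_{k,j}$ be a smallest $2^{-j}\varrho_k$-net of $V_k$. By \eqref{eq:doubling},
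\[
 \log|W_{k,0}|\le\varepsilon2^k/3,\qquad\log|W_{k,j}|\le(j+1)2^{k+1}.
\]
Take $W=\bigcup_{k>k_0}W_{k,0}$. Then $\sum_{v\in W}m(v)^{-\varepsilon}\le\sum_{k>k_0}\exp(-\frac23\varepsilon2^k)$, which gives the first claim if $k_0$ is large enough.

For $j\ge1$, assign to each $x\in W_{k,j}$ a point $x'\in W_{k,j-1}$ within distance $2^{1-j}\varrho_k$. Let $s\ge2$. By the Gaussian tail bound and a union bound, with probability at least $1-Ce^{-s^2}$,
\[
 |\phi_x-\phi_{x'}|\le s\,2^{1-j}\varrho_k\sqrt{(j+1)2^{k+1}}\qquad\text{for all }k\ge k_0,\ j\ge1,\ x\in W_{k,j}.
\]
The sum of the right side over $j$ is at most $Cs\Sigma$, uniformly in $k$. Since $W_{k,j}=V_k$ for large $j$, on this event
\[
 \max_V\phi\le\max_{W\cup\{o\}}\phi+\sum_{x\in W_{k_0,0}}|\phi_x|+Cs\Sigma.
\]
The sum has a bounded number of terms, each of mean at most $2\Sigma$. Integrating the tail bound in $s$ finishes the proof.
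\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:marked}]
The bound on $\hatt_{\hit}$ is part of Lemma \ref{lem:hit}. For the cover time, take $W$ from Lemma \ref{lem:chaining}. By \eqref{eq:poly}, $\bP_u(T_v\ge\htau)\le C_0m(v)^{-\varepsilon}$ for all $u$ and all $v\in W$. So with probability at least $\frac34$, the chain $Y$ itself visits all of $W$ before time $\htau$. By Markov's inequality, from any starting point it visits all of $W$ within $4\hatt_{\cov}$ steps with probability at least $\frac12$. The expected time it needs to do so is therefore at most $8\hatt_{\cov}$.

Let $U=W\cup\{o\}$, and suppose that $|U|\ge2$. Start at $o$, and let $\tau$ be the first return to $o$ after all of $U$ has been visited. By the previous paragraph and Lemma \ref{lem:hit}, $\bE_o[\tau]\le C\hatt_{\cov}$. The chain watched only on $U$ is the walk on a network, possibly with loops, that has the same vertex weights $w(x)$ and the same effective resistances. Its free field is thus the restriction of $\phi$. Let $\tau'$ be the number of steps it takes up to time $\tau$. Its maximum expected cover time is at most $2\bE_o[\tau']$, and \eqref{eq:cycle} applied to both chains gives $\bE_o[\tau']/w(U)=\bE_o[\tau]/w(V)$. By the same identity, deleting the loops would not change this ratio. Theorem \ref{th:DLP} now gives
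\[
 \Big(\E\max_U\phi\Big)^2\le C\,\frac{\bE_o[\tau']}{w(U)}\le C\,\frac{\hatt_{\cov}}n.
\]
The resulting bound is trivial if $U=\{o\}$. By Lemma \ref{lem:chaining} and \eqref{eq:Sigma}, we conclude that $n(\E\max_V\phi)^2\le C\hatt_{\cov}$.

Finally, let $\phi^G$ be the free field of $G$. By \eqref{eq:res} and the Sudakov--Fernique inequality, $\E\max\phi^G\le\sqrt M\,\E\max\phi$. A second application of Theorem \ref{th:DLP} gives $t^{\SRW}_{\cov}\le C|E|(\E\max\phi^G)^2\le C\hatt_{\cov}$.
\end{proof}

\section{Lower bounds in the subcritical regime}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:cover} and of the first part of Theorem \ref{th:hit}]
Let $n_0=n_0(\Delta,\chi_0)\ge2\chi_0$ be a large constant. Suppose that $n<n_0$, and start with all edges closed. The walk cannot move until an edge at $X_0$ opens, so $t_{\cov}\ge t_{\hit}\ge1/(\Delta\mu p)$. This suffices, because $t^{\SRW}_{\cov}$ is bounded in terms of $n_0$.

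Now let $n\ge n_0$, and use the time unit of Section \ref{sec:regen}. Under $\P^*_u$, the non-trivial pieces form a marked chain with the weights \eqref{eq:weights}. By Proposition \ref{prop:weights}, the results of Section \ref{sec:marked} apply to it. Condition on this chain. When it is at $z$, the number of pieces up to and including the next non-trivial one is geometric with mean $\overline w(z)/w(z)\ge c/p$. Every piece lasts at least one unit of time. When the $(\htau-1)$th non-trivial piece ends, $X$ has visited only marked vertices, so it has not covered $V$. Using Lemma \ref{lem:tails}(c),
\[
 \E_u[\tau_{\cov}]\ge h(u)\,\E_u^*[\tau_{\cov}]\ge\frac cp\big(\bE_u[\htau]-1\big).
\]
In the same way, $\E_u[\sigma_y]\ge\frac cp(\bE_u[\hT_y]-1)$ for $y\ne u$. By Lemma \ref{lem:hit}, we can choose $n_0$ so that $\hatt_{\cov}\ge\hatt_{\hit}\ge2$. We now maximise over $u$ and $y$, apply Proposition \ref{prop:marked}, and multiply by $\beta/\mu$ to return to the original time scale.
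\end{proof}

Since $\P_{u,\pi_p}\ge(1-p)^\Delta\P_u$, for $n\ge n_0$ both bounds also hold when the initial environment is stationary.

\begin{remark}\label{rem:sharp}
For $n\ge n_0$, neither bound can be improved by more than a constant factor on any graph. Indeed, Lemma \ref{lem:tails}(d) with $A=E$ shows that from any initial environment, the first cut time has mean at most $C(\log n)^2$ in the time unit of Section \ref{sec:regen}. By parts (c) and (d) of that lemma, each later piece has bounded mean duration. The chain $(X_{\kappa_i})$ is the walk on a network with total conductance at most $\Delta n/p$ and resistances $r\le MR_{\eff}$. By the commute time identity and Theorem \ref{th:DLP}, its hitting and cover times are at most $C/p$ times those of simple random walk.
\end{remark}

\section{Fixed refresh rates and large degrees}\label{sec:last}

\begin{proof}[Proof of Theorem \ref{th:fixed}]
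We let all constants depend on $\Delta$, $p$ and $\mu$, and take $\beta=\mu$, so that time is not rescaled. The bound $1-p\ge c$ is now automatic. Apart from this, subcriticality was used only to prove Lemma \ref{lem:drift} and \eqref{eq:N}. We check these directly.

Let $J_t$ be the number of rings of the clock of the walk in $[0,t]$, which is Poisson with mean $t$. Then $|\cR[0,t]|\le1+J_t$, which gives \eqref{eq:onestep}. It also gives
\[
 \big\||A_L|\big\|_{10}\le e^{-\mu L/10}|A|+\Delta\|1+J_L\|_{10},
\]
and Lemma \ref{lem:drift} follows. For \eqref{eq:N}, condition on the environment and on the ring times in $[0,1]$. The position of the stationary walk has law $\pi$ at time 0 and after each ring. Hence $\E[N^{10};H]\le\pi(x)\E[(1+J_1)^{11}]\le C/|E|$. The rest of the proof is unchanged.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{th:hit}]
Let $G$ be the complete graph, with $p=1/(2n)$ and $\mu=1/n$. We may assume that $n$ is large. Clusters are dominated by a branching process with Binomial$(n,1/(2n))$ offspring, so their second moment is bounded. Since $t^{\SRW}_{\hit}=n-1$, we must show that $t_{\hit}\le Cn^2\log n$.

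Start from any configuration and fix a target $y$. With probability $1-o(1)$, all edges have refreshed by time $t_0=3n\log n$, and the environment then agrees with a stationary one. In the stationary environment, an edge is open at some time in a given interval of length $n$ with probability at most $1/n$. Let $\vartheta$ be the first time at or after $t_0$ at which some vertex has more than $10\log n$ open edges. A union bound over vertices and intervals shows that $\vartheta>t_0+n^3$ with probability $1-o(1)$.

Consider times in $[t_0,\vartheta)$ before $y$ is hit. While the edge $\{X_t,y\}$ is closed, it opens at rate $\mu p=1/(2n^2)$. While it is open, the walk crosses it at rate $1/(n-1)$, the walk jumps elsewhere at rate at most $10\log n/(n-1)$, and the edge closes at rate at most $1/n$. So we have a sequence of trials, each of mean duration at most $2n^2+n$. Each trial ends at $y$ or at time $\vartheta$ with conditional probability at least $1/(10\log n+2)$. By Markov's inequality, from any initial configuration the walk hits $y$ by time $Cn^2\log n$ with probability at least $\frac12$. Repeating this bound proves \eqref{eq:complete}.
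\end{proof}

\end{document}
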